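\documentclass[a4paper,10pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage[breaklinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}
\newtheorem{Convention}[subsection]{Convention}
\newtheorem{Construction}[subsection]{Construction}
\newtheorem{Remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Corollary}[subsection]{Corollary}
\newtheorem*{sTheorem}{Theorem}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
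\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\Dcft}{D_{c\mathrm{ft}}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\git}{/\!\!/}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\setlist[enumerate,1]{(1)}
\setlist{nosep}

\begin{document}
\numberwithin{equation}{subsection}
\title{Lefschetz-Verdier formula for Artin stacks and good moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zheng proved a Lefschetz-Verdier formula for separated Deligne-Mumford stacks whose stabilizers have order prime to the torsion of the coefficients. We extend it to Artin stacks with arbitrary stabilizers, and we weaken properness to the validity of base change for $Rf_*$. The formula thus covers all proper morphisms, as well as morphisms to good moduli spaces. Local terms are pushed forward by a transfer map, which exists even when the fixed locus is not proper. For $\ell$-adic complexes on quotient stacks, we show that the Lefschetz series of a correspondence is a rational function and, under a nonresonance condition, we compute its value at $1$ from the local terms.
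\end{abstract}

\section*{Introduction}
The Lefschetz-Verdier formula asserts that local terms of cohomological correspondences commute with proper pushforward. For schemes it was established in \cite[III]{SGA5}; see also \cite{Var}. Zheng \cite[Section 8]{Zheng} proved it for separated Deligne-Mumford stacks over a field, assuming for $m$-torsion coefficients that all stabilizers have order prime to $m$. Later Lu and Zheng \cite{LuZ} gave a version over a Noetherian base, and observed that their proof applies to suitable classes of morphisms of Artin stacks with a canonical isomorphism $f_!\simeq f_*$. Gaitsgory and Varshavsky \cite[Theorem 0.4]{GV} treated proper morphisms of Artin stacks with finite relative stabilizers, for $\Ql$-coefficients. A motivic version is in \cite{FK}.

These results rest on the isomorphism $f_!\simeq f_*$, which fails in two basic situations. The first is that of a proper morphism whose stabilizers share torsion with the coefficients, such as $\overline{\mathcal M}_g\to\Spec k$ with $\mathbb F_2$-coefficients. The second is that of the morphism from a stack to its good moduli space, which is usually not separated. In the second situation the fixed locus need not be proper, so it is not even clear how local terms should be pushed forward.

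In this article we prove a formula that covers both situations. Call a morphism $f\colon X\to Y$ \emph{cohomologically proper} if $Rf_*$ satisfies base change universally (Definition \ref{d.cp}). Examples are proper morphisms, GIT quotient maps, and good moduli space morphisms of stacks with affine diagonal. The hypothesis on stabilizers is replaced by a finiteness condition on the complex. For a torsion ring $\Lambda$, a constructible complex $L$ of finite tor-dimension on $X$ is \emph{safe over $Y$} if every geometric stalk $L_x$ is perfect over $\Lambda[H]$ for all finite subgroups $H$ of $\Ker(\Aut(x)\to \Aut(f(x)))$. This ensures that $f_!L$ has finite tor-dimension. Local terms lie in groups $H^0_s(X/Y,M)$, whose elements are sections of $M$ together with a factorization through a safe complex (Definition \ref{d.Hs}). For a finite group $H$ and $k$ algebraically closed, $H^0_s(BH/k,M)$ is the homology group $H_0(H,M)$. Our main result is the following (Corollary \ref{c.lv}).

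\begin{sTheorem}
Let $k$ be a field and $\Lambda$ a Noetherian ring killed by an integer $m$ invertible in $k$. Consider a 2-commutative diagram of finite-type Artin $k$-stacks with separated diagonal
\[\xymatrix{X_1\ar[d]_{f_1} & B'\ar[l]_{b'_1}\ar[d]^{g'}\ar[r]^{b'_2} & X_2\ar[d]^{f_2} & B''\ar[l]_{b''_2}\ar[d]^{g''}\ar[r]^{b''_1} & X_1\ar[d]^{f_1}\\
Y_1 & C'\ar[l]\ar[r] & Y_2 & C''\ar[l]\ar[r] & Y_1,}\]
and let $g\colon B=B'\times_{X_1\times X_2}B''\to C=C'\times_{Y_1\times Y_2}C''$. Suppose that $B'\to X_1\times_{Y_1}C'$ and $B''\to X_2\times_{Y_2}C''$ are proper and that $g'$ is cohomologically proper. Then there is a homomorphism
\[g_\natural\colon H^0_s(B/C,K_B)\to H^0(C,K_C),\]
depending only on the diagram, such that
\[g_\natural\langle u,v\rangle=\langle g'^\sharp_!u,\,g''^\sharp_!v\rangle\]
for all $L_i$ on $X_i$ safe over $Y_i$, all $u\in H^0_s(B'/C',\cHom(b'^*_1L_1,b'^!_2L_2))$ and all $v\in H^0_s(B''/C'',\cHom(b''^*_2L_2,b''^!_1L_1))$. If $f_1$ is separated and $g'$ is proper, then $g$ is proper and $g_\natural$ is the proper pushforward.
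\end{sTheorem}

If $B'$ and $B''$ are representable over $X_1\times X_2$, then $u$ and $v$ are just ordinary cohomological correspondences. Under the hypotheses of \cite{Zheng} every complex is safe and $H^0_s=H^0$, so the last assertion gives back the formula stated in the introduction of that paper. In general one can neither replace $H^0_s$ by $H^0$ nor weaken cohomological properness to universal closedness (Remark \ref{r.sharp}).

For non-separated stacks a new feature appears. Suppose that the lower row is a point and that the fixed stack is separated and Deligne-Mumford, with stabilizers of invertible order. Then $g_\natural$ is integration against a locally constant \emph{weight} $e$, which depends only on the correspondence. The weight is $1$ at stable points and $0$ on non-proper components. It can be $-1$ or $0$ at isolated fixed points, so the formula without weights is false for Artin stacks (Remark \ref{r.weights}).

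The constant sheaf on $B\Gm$ is not safe, and its cohomology is infinite-dimensional. Behrend \cite{Behrend} handled the Frobenius endomorphism in this situation by summing a convergent series. For other correspondences the series may diverge, but it can be regularized (Theorem \ref{t.series}).

\begin{sTheorem}
Let $b\colon B\to X\times X$ be a correspondence of quotient stacks over an algebraically closed field, with $b_1$ proper. Let $L\in D^b_c(X,\Ql)$ and $u\colon b_1^*L\to b_2^!L$. Then
\[Z(u,t)=\sum_i(-t)^i\tr\bigl(u\mid H^{-i}_c(X,L)\bigr)\]
is a rational function. Suppose moreover that $B$ is cohomologically proper, and that the classes $b_1^*a-b_2^*a$, for $a\in H^*(X)$ of positive even degree, generate an ideal of finite codimension in $H^*(B)$. Then $Z(u,t)$ has no pole at $t=1$, and $Z(u,1)=\langle e,\Tr(u)\rangle$, where $\Tr(u)$ is the local term of $u$ and $e$ is a canonical compactly supported class on the fixed stack.
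\end{sTheorem}

Several ingredients are borrowed. Safe objects and renormalized cohomology, of which $H^0_s$ is a variant, are due to Drinfeld and Gaitsgory \cite{DG}. Refined local terms go back to the noncommutative traces of \cite[III B]{SGA5}, and appear for $\Ql$-coefficients in \cite[Section 3]{GV}. Base change for good moduli spaces over $\mathbb C$ is a theorem of Kinjo \cite{Kinjo}. We treat correspondences as kernels, in the spirit of \cite{LuZ} and \cite{HM}. The new points are the transfer $g_\natural$ and the two trace formulas. We work over a field throughout, and we evaluate the weight only in the cases indicated above.

Sections \ref{s.safe} and \ref{s.cp} contain preliminaries on safe complexes and on cohomologically proper morphisms. Section \ref{s.corr} defines traces and pushforwards of refined cohomological correspondences. The transfer is constructed in Section \ref{s.LV}, where the first theorem is proved. The second theorem is proved in Section \ref{s.series}, using some commutative algebra collected in an appendix (Section \ref{s.app}).

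\section{Operations on safe complexes}\label{s.safe}
This section fixes the sheaf theory and records the properties of safe complexes that we need.

\begin{Convention}\label{c.conv}
A \emph{stack} is an Artin stack of finite type over a field $k$, with quasi-compact and separated diagonal. A \emph{quotient stack} is a stack with a representable morphism to some $B\GL_n$. We work in one of two cases.
\begin{itemize}
\item[(a)] $\Lambda$ is a Noetherian commutative ring killed by an integer $m$ invertible in $k$, and $D(X)$ is the derived category of \cite{LZ}.
\item[(b)] $k$ is algebraically closed, $\Lambda=\Ql$ with $\ell$ invertible in $k$, all stacks have quasi-affine diagonal, and $D(X)$ is the category $\mathrm{Shv}(X)$ of \cite[Appendix F]{AGKRRV} and \cite[Section 1]{GV}.
\end{itemize}
All functors are derived. We write $\Dcft(X)$ for the bounded constructible complexes of finite tor-dimension, $K_X$ for the dualizing complex, and $D=\cHom(-,K_X)$.

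The base change and projection formula isomorphisms for $f_!$ are compatible with each other and with composition, and we write them as equalities. We have $f_!=f_*$ for $f$ proper and representable. The categories $\Dcft$ are stable under $\otimes$, $D$, $f^*$, $f^!$, and under $f_!$ for $f$ representable, and biduality holds on them. For $L,M$ in $\Dcft$ and any $f$ we have the K\"unneth isomorphisms
\begin{equation}\label{e.KF}
DL\boxtimes M\simeq\cHom(p_1^*L,p_2^!M),\qquad f_*L\boxtimes M\simeq(f\times 1)_*(L\boxtimes M).
\end{equation}
They follow from the case of schemes \cite[III]{SGA5} by smooth base change and cohomological descent. The isomorphism $f_*DL\simeq Df_!L$ is given by the pairing
\begin{equation}\label{e.pair}
f_*DL\otimes f_!L=f_!(f^*f_*DL\otimes L)\xto{\varepsilon}f_!(DL\otimes L)\to f_!K_X\to K_Y,
\end{equation}
where $\varepsilon\colon f^*f_*\to\id$ is the counit.
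\end{Convention}

\begin{Definition}
Let $k$ be algebraically closed. An object of $\Dcft(X)$ is \emph{safe} if it lies in the thick subcategory generated by the complexes $\pi_!F$, where $\pi\colon U\to X$ is a morphism from an algebraic space and $F\in\Dcft(U)$. By stratification, one may take $U$ affine. For general $k$, an object is safe if it becomes so over $\bar k$. Given $X\to Y$, an object of $\Dcft(X)$ is \emph{safe over $Y$} if its pullback to $X\times_YV$ is safe for every morphism $V\to Y$ from an algebraic space.
\end{Definition}

By base change and the projection formula, safe complexes form a thick tensor ideal of $\Dcft(X)$. They are stable under all functors $f_!$, under representable pullback, under external product, and under extension of $k$.

\begin{Lemma}\label{l.safe}
Let $k$ be algebraically closed and let $q\colon U\to X$ be a smooth surjection from an algebraic space. Put $P=q_!q^!\Lambda$ and let $Q$ be the cone of $P\to\Lambda$. For $L\in\Dcft(X)$, the following are equivalent:
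\begin{itemize}
\item[(i)] $L$ is safe;
\item[(ii)] for some $n$, we have $\Hom(L,M)=0$ for all $M\in\Dcft^{\le -n}(X)$;
\item[(iii)] for some $n$, the map $L\to L\otimes Q^{\otimes n}$ is zero;
\item[(iv)] $L$ lies in the thick tensor ideal generated by $P$.
\end{itemize}
Moreover, let $X\to S$ be a morphism to an algebraic space and $S'\to S$ a smooth surjection of algebraic spaces. If the pullback of $L$ to $X\times_SS'$ is safe, then $L$ is safe.
\end{Lemma}

\begin{proof}
Condition (ii) holds for $\pi_!F$, because $\pi^!$ and $R\Hom(F,-)$ have finite cohomological amplitude. Thus (i) implies (ii). Since $Q\in D^{\le-1}$, (ii) implies (iii). Under (iii), $L$ is a direct summand of an iterated extension of the complexes $L\otimes P\otimes Q^{\otimes i}$, which gives (iv). As $P$ is safe, (iv) implies (i). For the last assertion, apply (iv) to $\Lambda_S$ and $S'\to S$, pull back to $X$, and tensor with $L$.
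\end{proof}

In particular, safety over $Y$ can be tested on one smooth presentation of $Y$. The next criterion is in the tradition of Quillen \cite{Quillen} and Chouinard \cite{Chouinard}.

\begin{Proposition}\label{p.point}
In case (a), let $f\colon X\to Y$ and $L\in\Dcft(X)$. Then $L$ is safe over $Y$ if and only if $L_x$ is perfect over $\Lambda[H]$ for every geometric point $x$ of $X$ and every finite subgroup $H$ of $\Ker(\Aut(x)\to\Aut(f(x)))$.
\end{Proposition}

\begin{proof}
We may assume that $k$ is algebraically closed and $Y=\Spec k$. For $X=BH$, Lemma \ref{l.safe} (iv) shows that safe means perfect over $\Lambda[H]$. Necessity follows by representable pullback. We prove sufficiency in three steps.

\emph{Step 1. If the pullback of $L$ to $B\Aut(x)$ is safe for every geometric point $x$, then $L$ is safe.} By excision and Noetherian induction, it suffices to prove safety on a nonempty open substack of $X_{\mathrm{red}}$. So we may assume that $X$ is a gerbe over an integral scheme $S$ \cite[Th\'eor\`eme 11.5]{LMB}. For some $n$, the map $L\to L\otimes Q^{\otimes n}$ vanishes on the geometric generic fiber. By passage to the limit it vanishes over a nonempty \'etale $S$-scheme. Lemma \ref{l.safe} then shows that $L$ is safe over a nonempty open subset of $S$.

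It remains to treat $X=BG$. We may assume $G$ smooth, as $BG_{\mathrm{red}}\to BG$ is a finite universal homeomorphism. Call a representable morphism $w$ \emph{split} if $\Lambda$ is a direct summand of $w_!F$ for some $F\in\Dcft$. Split morphisms are stable under base change and composition. If $w$ is split and $w^*L$ is safe, then $L$ is safe.

\emph{Step 2. $G$ affine.} Embed $G$ in $\GL_n$. The morphism $B\mu_m^n\to B\GL_n$ is a composite of a flag bundle, an affine space bundle, and $\Gm$-torsors attached to $m$-th powers of line bundles. These torsors have zero Chern class, so all the factors are split. Hence $w\colon BG\times_{B\GL_n}B\mu_m^n\to BG$ is split. Its source has finite \'etale stabilizers, so $w^*L$ is safe by Step 1.

\emph{Step 3. General $G$.} By Chevalley's theorem, $G$ has a smooth connected affine normal subgroup such that the quotient $\bar G$ is an extension of $\pi_0(G)$ by an abelian variety $A$. The class of this extension in $H^2(\pi_0(G),A(k))$ is torsion and $A(k)$ is divisible, so $\bar G=A\Gamma$ for a finite subgroup $\Gamma$. Let $G_i\subset G$ be the preimage of $A[m^i]\Gamma$, which is affine. The morphism $w_i\colon BG_i\to BG$ is proper and smooth, with fiber $A_i=A/(A[m^i]+A\cap\Gamma)$. For large $i$, the projection $A_i\to A_{i+1}$ factors through multiplication by $m$, so it is zero on cohomology in positive degrees. Therefore $\tau^{>0}w_{i+n*}\Lambda\to\tau^{>0}w_{i*}\Lambda$ is zero for $n=2\dim A$. The map $w_{i+n*}\Lambda\to w_{i*}\Lambda$ thus factors through $\tau^{\le0}w_{i*}\Lambda=\Lambda$, and this gives a retraction of $\Lambda\to w_{i+n*}\Lambda$. So $w_{i+n}$ is split, and Step 2 applies.
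\end{proof}

In particular, if $f$ has $m$-prime inertia in the sense of \cite{Zheng}, every object of $\Dcft(X)$ is safe over $Y$. In case (b) the same holds whenever $f$ has finite relative stabilizers \cite[Proposition 1.4]{GV}.

\begin{Proposition}\label{p.stab}\leavevmode
\begin{enumerate}
\item Safety over $Y$ is preserved by $D$, by $a_!$ and $a_*$ for every morphism $a$ of stacks over $Y$, and by $a^*$ and $a^!$ if $a$ is representable.
\item Relative safety is stable under base change and external product. Given $X\to Y\to Y'$, safety over $Y'$ implies safety over $Y$, and the converse holds if $Y\to Y'$ is representable.
\end{enumerate}
\end{Proposition}

\begin{proof}
Only the assertions on $D$, $a_*$ and $a^!$ are not immediate from the definition. As $a_*=Da_!D$ and $a^!=Da^*D$, it suffices to treat $D$. We may assume that $k$ is algebraically closed and $Y=\Spec k$. Let $L$ be safe on $X$.

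First let $X$ be a quotient stack (compare \cite[Theorem F.2.8]{AGKRRV}). Take for $q$ the base change of $\Spec k\to B\GL_n$. Then $P$ is dualizable, and $P^\vee$ is safe, being a direct summand of $P^\vee\otimes P\otimes P^\vee$. Since $D(P\otimes M)=P^\vee\otimes DM$, Lemma \ref{l.safe} (iv) shows that $DL$ is safe.

In case (a), let $x$ be a geometric point and $H\subset\Aut(x)$ a subgroup of order $n$. Choose a smooth surjection $U\to X$ with $U$ affine. Let $Z$ be the complement of the diagonals in the $n$-th fiber power of $U$ over $X$, as in \cite[6.6]{LMB}. Then $w\colon[Z/S_n]\to X$ is smooth and representable, and its source is a quotient stack. So $Dw^*L$ is safe, and hence so is $w^*DL$. An $H$-orbit in the fiber $U_x$ is free, and defines a point of $[Z/S_n]$ above $x$ whose stabilizer contains $H$. Thus $(DL)_x$ is perfect over $\Lambda[H]$, and Proposition \ref{p.point} applies.

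In case (b), we may assume $X$ reduced. By \cite[Theorem 3.1]{Nath}, a reduced stack with quasi-affine diagonal receives a projective morphism $\pi\colon X'\to X$ from a quotient stack which is an isomorphism over a dense open $j\colon U\to X$. Then $Dj_!j^*L=\pi_!D\pi^*j_!j^*L$ is safe, and we conclude by Noetherian induction.
\end{proof}

\begin{Definition}\label{d.Hs}
Let $X\to Y$ be a morphism and $M\in D(X)$. We define $H^0_s(X/Y,M)$ as the set of diagrams $\Lambda\xto{\theta}F\xto{\alpha}M$ with $F$ safe over $Y$, modulo the equivalence relation generated by $(F',\varphi\theta,\alpha)\sim(F,\theta,\alpha\varphi)$ for $\varphi\colon F\to F'$. It is a $\Lambda$-module, with addition given by direct sum. The map $H^0_s(X/Y,M)\to H^0(X,M)$ sending $(F,\theta,\alpha)$ to $\alpha\theta$ is bijective if $M$ or $\Lambda_X$ is safe over $Y$.
\end{Definition}

\section{Cohomologically proper morphisms}\label{s.cp}
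We introduce the class of morphisms that replaces the proper ones, and show that their direct images commute with extraordinary direct images on safe complexes.

\begin{Definition}\label{d.cp}
A morphism $f$ of stacks is \emph{cohomologically proper} if, after extension of scalars to $\bar k$, for every base change $f'$ of $f$ the functor $f'_*$ on $D^+_c$ commutes with arbitrary base change.
\end{Definition}

This property is stable under composition and base change, and is smooth-local on the target.

\begin{Proposition}\label{p.cp}
The following morphisms are cohomologically proper:
\begin{enumerate}
\item proper morphisms;
\item $[Z/G]\to Z\git G$, for a reductive group $G$ acting on an affine scheme $Z$;
\item good moduli space morphisms of stacks with affine diagonal.
\end{enumerate}
\end{Proposition}

Over $\mathbb C$ and with rational coefficients, (2) and (3) are contained in \cite[Theorem 1.1]{Kinjo}. We include a proof for our setting. Like Kinjo's, it uses approximation by proper morphisms, as in \cite{DM}.

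\begin{proof}
We may assume that $k$ is algebraically closed.

(1) We may take the target affine. The source then has a proper covering by a scheme \cite[Theorem 1.1]{Olsson}. The terms of its nerve are algebraic spaces proper over the target, so we conclude by cohomological descent.

(2) Embedding $G$ in $\SL_n$ with $n\ge2$, and replacing $Z$ by the affine scheme $\SL_n\times^GZ$, we may assume $G=\SL_n$. Let $T$ be a maximal torus and let $W$ be the product of $N$ copies of the flag variety. Linearized line bundles on $W$ correspond to elements $\mu\in X^*(T)^N$.

We claim that if $\mu$ is ample and avoids finitely many hyperplanes, then every semistable point of $Z\times W$ is stable, with finite stabilizer. Only finitely many nontrivial subtori of $T$ arise as reduced identity components of $T$-stabilizers on $Z\times W$. Choose a nonzero cocharacter $\lambda$ in each. At a point fixed by $\lambda$, the weight of $\lambda$ on the line bundle is $\pm\sum_j\langle w_j\lambda,\mu_j\rangle$ for some elements $w_j$ of the Weyl group. If all these numbers are nonzero, no semistable point is fixed by a nontrivial torus. Closed semistable orbits have reductive stabilizers, which are therefore finite. The claim follows.

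A point of $(\mathbb P^{n-1})^N$ that is not stable for $\mathcal O(1,\dots,1)$ has at least $N/n$ of its entries on a hyperplane. Such points have codimension at least $c=N/n-n$. Adding to $\mu$ a suitable large multiple of the pullback of $\mathcal O(1,\dots,1)$, we can arrange that the claim still applies and that $W^s$ contains the preimage of the stable locus \cite[Proposition 2.18]{GIT}. Now consider
\[[(Z\times W)^{s}/G]\xto{j}[(Z\times W)/G]\xto{p}[Z/G]\xto{f}Z\git G.\]
The composite $fpj$ is proper, because its source is proper over $(Z\times W)^s/G$, which is projective over $Z\git G$. Since $(Z\times W)^s\supset Z\times W^s$, the complement $i$ of $j$ has codimension at least $c$ in every fiber of the smooth morphism $p$. Hence, for $L\in D_c^{\ge0}$, we have $i^!p^*L\in D^{\ge2c}$, and this remains true after any base change. The base change map for $fp$ at $p^*L$ thus agrees with that for $fpj$ in degrees $<2c-1$, and is an isomorphism in these degrees. The base change map for $f$ at $L$ is a retract of it, as $L$ is a direct summand of $p_*p^*L$. Now let $N$ tend to infinity.

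(3) Such a morphism is of the form (2) \'etale-locally on the target \cite[Theorem 4.12]{AHR}.
\end{proof}

\begin{Construction}
For a 2-Cartesian square
\begin{equation}\label{e.square}
\xymatrix{X'\ar[r]^{g'}\ar[d]_{f'}&X\ar[d]^f\\ Y'\ar[r]^g&Y}
\end{equation}
the \emph{exchange map} $\Ex\colon g_!f'_*\to f_*g'_!$ is adjoint to $f^*g_!f'_*=g'_!f'^*f'_*\to g'_!$. It is compatible with base change, and with composition in both $f$ and $g$.

If $f$ is separated, its diagonal $\Delta$ is proper and representable. The map $\Nm_f\colon f_!\to f_*$ which forgets supports is adjoint to
\begin{equation}\label{e.norm}
f^*f_!=p_{1!}p_2^*\to p_{1!}\Delta_*\Delta^*p_2^*=\id.
\end{equation}
It is compatible with base change, composition and the projection formula, and is the identity for $f$ proper and representable. Note that $\Nm_f(F)$ is the exchange map for $g=f$, evaluated at $\Delta_*F$.
\end{Construction}

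\begin{Proposition}\label{p.ex}
In \eqref{e.square}, suppose that $f$ is cohomologically proper. Then $\Ex(F)$ is an isomorphism for every $F\in\Dcft(X')$ safe over $Y$. In particular, if $f$ is proper, then $\Nm_f$ is an isomorphism on complexes safe over $Y$.
\end{Proposition}

\begin{proof}
All complexes involved are bounded by Proposition \ref{p.stab}, so we may assume that $k$ is algebraically closed.

First let $g$ be representable and separated, and let $F\in\Dcft(X')$ be arbitrary. By smooth base change we may take $Y$ affine. By Nagata compactification \cite{CLO}, we may assume that $g$ is proper or an open immersion. In the first case $\Ex$ is the isomorphism $g_*f'_*\simeq f_*g'_*$. In the second, it is an isomorphism over $Y'$, and both sides vanish on $Y-Y'$ by base change for $f_*$.

In general, we may take $Y$ affine and $F=\pi_!F_0$, with $\pi\colon U\to X'$ and $U$ affine. Put $\rho=f'\pi$ and let $\rho'\colon X'\times_{Y'}U\to X'$ be its base change. Since $\pi$ factors through $\rho'$, we have $F=\rho'_!F_1$ with $F_1\in\Dcft$. Both $\rho$ and $g\rho$ are representable and separated, and $\Ex_{g\rho}(F_1)=\Ex_g(F)\circ g_!\Ex_\rho(F_1)$. So $\Ex_g(F)$ is an isomorphism.
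\end{proof}

\section{Pushforward of refined cohomological correspondences}\label{s.corr}
Here we adapt the constructions of \cite[Sections 7, 8]{Zheng} to the groups $H^0_s$.

\begin{Definition}
Let $g^\sharp=(g,f_1,f_2)$ be a morphism from a correspondence $b\colon B\to X_1\times X_2$ to a correspondence $c\colon C\to Y_1\times Y_2$. It is \emph{left-proper} if $r\colon B\to Z_1:=X_1\times_{Y_1}C$ is proper. For $L_i\in\Dcft(X_i)$, a \emph{refined $b$-morphism} from $L_1$ to $L_2$ is an element of
\[H^0_s\bigl(B/C,\cHom(b_1^*L_1,b_2^!L_2)\bigr)=H^0_s\bigl(B/C,b^!(DL_1\boxtimes L_2)\bigr).\]
It is represented by a triple $(F,\theta,u)$, often abbreviated to $u$. By adjunction, we may regard $u$ as either of the maps
\[T_F(L_1):=b_{2!}(F\otimes b_1^*L_1)\to L_2,\qquad b_!F\to DL_1\boxtimes L_2.\]
\end{Definition}

A refined $b$-morphism is the same as a map $b_1^*L_1\to b_2^!L_2$ if $\Lambda_B$ is safe over $C$. By Proposition \ref{p.stab}, this is also so if $b$ is representable and each $L_i$ is safe over $Y_i$.

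\begin{Construction}[Trace]
Suppose that $f_1=f_2=f\colon X\to Y$. Let $X^b=B\times_{X\times X}X$ and $Y^c=C\times_{Y\times Y}Y$ be the fixed stacks, with the morphisms $\delta\colon X^b\to B$, $\iota\colon X^b\to X$ and $h\colon X^b\to Y^c$. The morphism $X^b\to B\times_CY^c$ is a base change of the diagonal of $f$, so $\delta^*$ carries complexes safe over $C$ to complexes safe over $Y^c$. For a refined $b$-morphism $(F,\theta,u)$ from $L$ to $L$ we put
\[\Tr(u)=(\delta^*F,\delta^*\theta,\alpha)\in H^0_s(X^b/Y^c,K_{X^b}),\]
where $\alpha$ is adjoint to $\iota_!\delta^*F=\Delta_X^*b_!F\xto{u}DL\otimes L\to K_X$. For an ordinary cohomological correspondence, the same recipe with $F=\Lambda$ gives the usual local term in $H^0(X^b,K_{X^b})$.
\end{Construction}

\begin{Construction}[Pairing]\label{c.pair}
Let $g'^\sharp=(g',f_1,f_2)\colon b'\to c'$ and $g''^\sharp=(g'',f_2,f_1)\colon b''\to c''$ be as in the diagram of the introduction. Composition of correspondences gives a morphism $g^{\circ\sharp}=(g^\circ,f_1,f_1)$, where
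\[g^\circ\colon B'\times_{X_2}B''\to C'\times_{Y_2}C''.\]
The induced morphism of fixed stacks is $B'\times_{X_1\times X_2}B''\to C'\times_{Y_1\times Y_2}C''$. Let $(F',\theta',u)$ be a refined $b'$-morphism from $L_1$ to $L_2$, and $(F'',\theta'',v)$ a refined $b''$-morphism from $L_2$ to $L_1$. The complex $F^\circ=F'\boxtimes_{X_2}F''$ is safe over $C'\times_{Y_2}C''$, and $T_{F^\circ}=T_{F''}T_{F'}$. We put
\[v\circ u=\bigl(F^\circ,\theta'\boxtimes\theta'',v\circ T_{F''}(u)\bigr),\qquad\langle u,v\rangle=\Tr(v\circ u).\]
Explicitly, $\langle u,v\rangle$ comes from $b'_!F'\otimes b''_!F''\to(DL_1\otimes L_1)\boxtimes(L_2\otimes DL_2)\to K_{X_1\times X_2}$. It thus refines the pairing of \cite[Section 8]{Zheng}.
\end{Construction}

\begin{Construction}[Pushforward]\label{c.push}
Let $g^\sharp$ be left-proper, and suppose that $f_{i!}L_i\in\Dcft(Y_i)$ for $i=1,2$. This holds if $L_i$ is safe over $Y_i$. Let $(F,\theta,u)$ be a refined $b$-morphism. By Proposition \ref{p.ex}, there is a unique
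\[\kappa\colon\Lambda_{Z_1}\to r_!F\qquad\text{with}\qquad\Nm_r(\kappa)=\theta.\]
Write $a_1\colon Z_1\to C$ for the projection. Then $\kappa$ defines a natural map
\[\eta\colon c_{2!}c_1^*f_{1!}L_1=c_{2!}a_{1!}(L_1|_{Z_1})\xto{\kappa}c_{2!}a_{1!}(r_!F\otimes L_1|_{Z_1})=f_{2!}T_F(L_1).\]
We put $g^\sharp_!u=f_{2!}(u)\circ\eta$. This is an ordinary cohomological correspondence from $f_{1!}L_1$ to $f_{2!}L_2$. For $F=\Lambda$ it is the extraordinary pushforward of \cite[Section 7]{Zheng}.

We also need a description by kernels. Pushing $\kappa$ forward along $Z_1\to X_1\times Y_2$ gives $\tilde\kappa\colon(f_1\times1)^*c_!\Lambda\to(1\times f_2)_!b_!F$. By \eqref{e.KF} and adjunction, there is a unique map $u'\colon c_!\Lambda\to f_{1*}DL_1\boxtimes f_{2!}L_2$ such that
\begin{equation}\label{e.push}
(\varepsilon\boxtimes1)\circ(f_1\times1)^*u'=(1\times f_2)_!u\circ\tilde\kappa.
\end{equation}
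We have $u'=g^\sharp_!u$. Indeed, by \eqref{e.pair} and the projection formula, contracting $u'$ with $f_{1!}L_1$ along $Y_1$ amounts to contracting the left side of \eqref{e.push} with $L_1$ along $X_1$. Contracting the right side gives $f_{2!}(u)\circ\eta$.
\end{Construction}

\begin{Lemma}\label{l.comp}
In Construction \ref{c.pair}, suppose that $g'^\sharp$ and $g''^\sharp$ are left-proper and that $f_{i!}L_i\in\Dcft(Y_i)$. Then $g^{\circ\sharp}$ is left-proper and $g^{\circ\sharp}_!(v\circ u)=g''^\sharp_!v\circ g'^\sharp_!u$. If $g'$ is proper (resp.\ cohomologically proper), so is $g^\circ$.
\end{Lemma}

\begin{proof}
The morphism $r^\circ$ is the composite
\[B'\times_{X_2}B''\xto{\rho''}B'\times_{Y_2}C''\xto{\rho'}X_1\times_{Y_1}C'\times_{Y_2}C''\]
of base changes of $r''$ and $r'$, and $g^\circ$ is $\rho''$ followed by a base change of $g'$. This proves the geometric assertions. By base change and the projection formula, the composite of $\eta'$ and $\eta''$ is the natural map defined by the section
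\[\Lambda\xto{\kappa'}\rho'_!F'\xto{\kappa''}\rho'_!(F'\otimes\rho''_!F'')=r^\circ_!F^\circ,\]
where pullbacks are omitted. The image of this section under $\Nm_{r^\circ}$ is $\theta'\boxtimes\theta''$, so it equals $\kappa^\circ$. The formula now follows from the naturality of $\eta''$.
\end{proof}

\section{Lefschetz-Verdier formula}\label{s.LV}
We now construct the transfer and prove the first theorem. Except in Corollary \ref{c.lv}, we fix a left-proper morphism $g^\sharp=(g,f,f)$ from $b\colon B\to X\times X$ to $c\colon C\to Y\times Y$, with $g$ cohomologically proper.

In the following diagrams the squares are 2-Cartesian, and the second diagram is the base change of the first along $c$:
\[\xymatrix{X\ar[r]^-{\Delta_X}&X\times X\ar[r]^{\phi}\ar[d]_{\psi'}&Y\times X\ar[d]^\psi&&Z\ar[r]^-d&Z_{12}\ar[r]^{q_2}\ar[d]_{q_1}&Z_2\ar[d]^{a_2}\\
&X\times Y\ar[r]^{\phi'}&Y\times Y&&&Z_1\ar[r]^{a_1}&C.}\]
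Here $\phi,\phi'$ are $f\times1$ and $\psi,\psi'$ are $1\times f$. We have $Z=X\times_YY^c$, and the projection $a\colon Z\to Y^c$ is the base change of $a_2$. Let $\beta\colon B\to Z_{12}$ be the natural morphism. Then $r=q_1\beta$, and the base change of $\beta$ along $d$ is $X^b\to Z$.

\begin{Lemma}\label{l.key}
If $F\in\Dcft(B)$ is safe over $C$, then $\Ex\colon a_{2!}q_{2*}\beta_!F\to a_{1*}q_{1!}\beta_!F=a_{1*}r_!F$ is an isomorphism.
\end{Lemma}

\begin{proof}
Factor $\beta$ as $B\xto{\gamma}B\times_CZ_2\xto{\bar r}Z_{12}$, where $\gamma$ is the graph and $\bar r$ is the base change of $r$. The complex $F_1=\gamma_!F$ is safe over $C$, and $\beta_!F\simeq\bar r_*F_1$ by Proposition \ref{p.ex}. Let $p\colon B\times_CZ_2\to B$ be the projection, and consider the exchange maps
\[a_{2!}q_{2*}\bar r_*F_1\to a_{1*}q_{1!}\bar r_*F_1\to a_{1*}r_*p_!F_1.\]
By Proposition \ref{p.ex} for $r$ and for $g=a_1r$, the second map and the composite are isomorphisms. Hence so is the first.
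\end{proof}

\begin{Construction}[Transfer]\label{c.transfer}
Let $F\in\Dcft(B)$ be safe over $C$, let $\theta\in H^0(B,F)$, and put $\kappa=\Nm_r^{-1}(\theta)$. A \emph{lift} of $\theta$ consists of an object $G\in D(Z_2)$ and maps $\sigma\colon q_2^*G\to\beta_!F$ and $s\colon\Lambda_C\to a_{2!}G$ such that
\begin{equation}\label{e.lift}
\Lambda_{Z_1}\xto{s}a_1^*a_{2!}G=q_{1!}q_2^*G\xto{\sigma}r_!F\qquad\text{equals}\qquad\kappa.
\end{equation}
A lift defines a section
\[\tau_0(\theta)\colon\Lambda_{Y^c}\xto{s}(a_{2!}G)|_{Y^c}=a_!d^*q_2^*G\xto{\sigma}a_!d^*\beta_!F=h_!\delta^*F.\]
For $G=q_{2*}\beta_!F$ and $\sigma$ the counit, \eqref{e.lift} reads $\Ex(s)=\kappa$, which has a unique solution by Lemma \ref{l.key}. Every other lift maps to this one by adjunction. Thus lifts exist, and $\tau_0(\theta)$ is independent of the lift, linear in $\theta$, and natural in $F$.

Now let $M\in\Dcft(X^b)$ be safe over $Y^c$. As $Y^c\to C$ is representable, $\delta_*M$ is safe over $C$ by Proposition \ref{p.stab}. We define
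\[\tau\colon H^0(X^b,M)=H^0(B,\delta_*M)\xto{\tau_0}H^0(Y^c,h_!\delta^*\delta_*M)\to H^0(Y^c,h_!M).\]
This map is natural in $M$. Naturality of $\tau_0$ for $F\to\delta_*\delta^*F$ gives
\begin{equation}\label{e.tau}
\tau(\delta^*\theta)=\tau_0(\theta).
\end{equation}
The \emph{transfer} $h_\natural\colon H^0_s(X^b/Y^c,K_{X^b})\to H^0(Y^c,K_{Y^c})$ sends $(M,\theta,\alpha)$ to
\[\Lambda\xto{\tau(\theta)}h_!M\xto{\alpha}h_!K_{X^b}\to K_{Y^c}.\]
When $h$ is proper, the same formula with $\Nm_h^{-1}$ in place of $\tau$ defines the \emph{proper pushforward} $h_!$.
\end{Construction}

\begin{Theorem}\label{t.lv}\leavevmode
\begin{enumerate}
\item Let $L\in\Dcft(X)$ with $f_!L\in\Dcft(Y)$. For every refined $b$-morphism $u$ from $L$ to $L$,
\[h_\natural\Tr(u)=\Tr(g^\sharp_!u)\quad\text{in }H^0(Y^c,K_{Y^c}).\]
\item If $f$ is separated, then $h$ is separated and $\Nm_h\circ\tau=\id$. If in addition $g$ is proper, then $h$ is proper and $h_\natural=h_!$.
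\end{enumerate}
\end{Theorem}

Applying this to $g^{\circ\sharp}$ and using Lemma \ref{l.comp}, we get the first theorem of the introduction, in both cases (a) and (b).

\begin{Corollary}\label{c.lv}
In the situation of Lemma \ref{l.comp}, suppose that $g'$ is cohomologically proper. Let $g\colon B'\times_{X_1\times X_2}B''\to C'\times_{Y_1\times Y_2}C''$, and let $g_\natural$ be the transfer attached to $g^{\circ\sharp}$. Then
\[g_\natural\langle u,v\rangle=\langle g'^\sharp_!u,\,g''^\sharp_!v\rangle.\]
If $f_1$ is separated and $g'$ is proper, then $g$ is proper and $g_\natural=g_!$.
\end{Corollary}

\begin{proof}[Proof of Theorem \ref{t.lv}]
(1) Represent $u$ by $(F,\theta,u)$ and choose a lift $(G,\sigma,s)$ of $\theta$. Take extraordinary direct images along $c$ and its base changes. We obtain $\tilde G\in D(Y\times X)$ and maps
\[\tilde\sigma\colon\phi^*\tilde G\to b_!F,\qquad\tilde s\colon c_!\Lambda\to\psi_!\tilde G.\]
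By \eqref{e.lift}, we have $\psi'_!\tilde\sigma\circ\phi'^*\tilde s=\tilde\kappa$. By base change, the extraordinary direct image of $\tau_0(\theta)$ along $Y^c\to Y$ is
\[\tilde\tau\colon\Delta_Y^*c_!\Lambda\xto{\tilde s}\Delta_Y^*\psi_!\tilde G=f_!\Delta_X^*\phi^*\tilde G\xto{\tilde\sigma}f_!\Delta_X^*b_!F.\]
Identify $H^0(Y^c,K_{Y^c})$ with $\Hom(\Delta_Y^*c_!\Lambda,K_Y)$, and let $\omega$ be the composite $f_!(DL\otimes L)\to f_!K_X\to K_Y$. By \eqref{e.tau},
\begin{equation}\label{e.lhs}
h_\natural\Tr(u)=\omega\circ f_!\Delta_X^*u\circ\tilde\tau.
\end{equation}

Since $\phi_*(DL\boxtimes L)=f_*DL\boxtimes L$, there is a map $w\colon\tilde G\to f_*DL\boxtimes L$ with $(\varepsilon\boxtimes1)\circ\phi^*w=u\circ\tilde\sigma$. Put
\[u'=\psi_!w\circ\tilde s\colon c_!\Lambda\to f_*DL\boxtimes f_!L.\]
Then
\[(\varepsilon\boxtimes1)\circ\phi'^*u'=\psi'_!\bigl((\varepsilon\boxtimes1)\circ\phi^*w\bigr)\circ\phi'^*\tilde s=\psi'_!u\circ\psi'_!\tilde\sigma\circ\phi'^*\tilde s=\psi'_!u\circ\tilde\kappa.\]
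So $u'=g^\sharp_!u$ by \eqref{e.push}. The trace of $u'$ is $\Delta_Y^*u'$ followed by the pairing \eqref{e.pair}. The projection formula in that pairing is the base change isomorphism $\Delta_Y^*\psi_!=f_!\Delta_X^*\phi^*$ evaluated at $f_*DL\boxtimes L$. By naturality of this isomorphism with respect to $w$,
\[\Tr(u')=\omega\circ f_!\Delta_X^*\bigl((\varepsilon\boxtimes1)\circ\phi^*w\bigr)\circ\Delta_Y^*\tilde s=\omega\circ f_!\Delta_X^*u\circ\tilde\tau.\]
This agrees with \eqref{e.lhs}.

(2) Base change the square formed by $q_1,q_2,a_1,a_2$, together with $B$, $F$ and a lift of $\theta$, along $Y^c\to C$, and keep the same notation. Then $Z_1=Z_2=Z$, and $d$ becomes the diagonal of $a$, which is proper. Its base change $i\colon X^b\to B$ is proper and representable, and $h=ari$. So $h$ is separated, and it is proper if $g$ is.

For $M\in D(Z_{12})$, let $\res\colon q_{1!}M\to q_{1!}d_*d^*M=d^*M$ be restriction to the diagonal. For $M=q_2^*G$ this is the map \eqref{e.norm} defining $\Nm_a$. By naturality of $\res$ with respect to $\sigma$, and by \eqref{e.lift},
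\[\Nm_a(\tau_0(\theta))=\res(\kappa)\quad\text{in }H^0(Z,r_!i_*i^*F).\]
Applying $\Nm_r$ gives $\Nm_h(\tau_0(\theta))=\delta^*\theta$. This identity, applied to the complexes $\delta_*M$ of Construction \ref{c.transfer}, shows that $\Nm_h\circ\tau=\id$. If $h$ is proper, it follows that $\tau=\Nm_h^{-1}$.
\end{proof}

\begin{Construction}[Weights]\label{c.weight}
Suppose that $k$ is algebraically closed, $Y=C=\Spec k$, and $\Lambda_{X^b}$ is safe. We put
\[e=\tau(1)\in H^0_c(X^b,\Lambda).\]
Then $h_\natural$ is the duality pairing with $e$. Theorem \ref{t.lv} becomes
\[\tr\bigl(u\mid R\Gamma_c(X,L)\bigr)=\langle e,\Tr(u)\rangle.\]
Suppose in addition that $X^b$ has finite diagonal. Passing to its coarse space, we see that $H^0_c(X^b,\Lambda)$ consists of the locally constant functions that vanish on the non-proper components. The formula then reads
\begin{equation}\label{e.weight}
\tr\bigl(u\mid R\Gamma_c(X,L)\bigr)=\sum_Ve(V)\int_V\Tr(u),
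\end{equation}
where $V$ runs over the proper connected components of $X^b$ and $\int_V$ is the proper pushforward.
\end{Construction}

\begin{Proposition}\label{p.weight}
In Construction \ref{c.weight}, let $X'\subset X$ be a closed substack and let $b'$ be the base change of $b$ to $X'\times X'$. Then the class $e$ of $b'$ is the restriction of that of $b$. In particular, in \eqref{e.weight} we have $e=1$ at every fixed point lying over a closed point of $X$ with finite stabilizer.
\end{Proposition}

\begin{proof}
The maps $\Nm$ commute with restriction to closed substacks. Hence a lift of $\theta\in H^0(B,F)$ restricts to a lift of the restriction of $\theta$, and $\tau_0$ commutes with restriction. Take $F=\delta_*\Lambda$ and $\theta=1$. The counit $\delta^*F\to\Lambda$ sends $\delta^*\theta$ to $1$, so the first assertion follows from \eqref{e.tau} and the naturality of $\tau$. For the second, take for $X'$ the residual gerbe, which is separated, and apply Theorem \ref{t.lv} (2).
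\end{proof}

\begin{Remark}\label{r.sharp}
Let $k$ be algebraically closed and $Y=C=\Spec k$.
\begin{enumerate}
\item Ordinary local terms do not determine the global trace. Take $H=\mathbb Z/\ell$, $\Lambda=\mathbb F_\ell$, $X=BH$, $L=\Lambda[H]$ and $u=\id$. The image of $\Tr(u)$ in $H^0(X^b,K_{X^b})$ is given by the character of the regular representation, which is zero. But $R\Gamma_c(X,L)=\Lambda$.
\item Universal closedness of $g$ is not enough. Let $X$ be the projective line with a doubled origin and $b$ the graph of the involution exchanging the two origins. Then $X^b\simeq\mathbb A^1$, so $H^0_s(X^b/k,K_{X^b})=0$. But the involution acts with trace $1$ on the cohomology of a skyscraper sheaf at a fixed point.
\end{enumerate}
\end{Remark}

\section{Lefschetz series}\label{s.series}
In this section we remove the safety hypothesis for quotient stacks. We work in case (b) and ignore Tate twists. Let $b\colon B\to X\times X$ be a correspondence of quotient stacks with $b_1$ proper. Then $b_1$ has finite relative stabilizers, so $b_{1!}\Lambda\simeq b_{1*}\Lambda$. For every $L\in D^b_c(X)$, a map $u\colon b_1^*L\to b_2^!L$ therefore induces an endomorphism $u_c$ of $R\Gamma_c(X,L)$, by the formula of Construction \ref{c.push} with $F=\Lambda$. We put
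\[Z(u,t)=\sum_i(-t)^i\tr\bigl(u_c\mid H^{-i}_c(X,L)\bigr)\in\Lambda(\!(t)\!).\]
We say that $b$ is \emph{nonresonant} if the classes $b_1^*a-b_2^*a$, for $a\in H^*(X)$ of positive even degree, generate an ideal of finite codimension in $H^*(B)$.

\begin{Theorem}\label{t.series}\leavevmode
\begin{enumerate}
\item The series $Z(u,t)$ is a rational function.
\item Suppose that $b$ is nonresonant and that $B$ is cohomologically proper over $k$. Then $\Lambda_{X^b}$ is safe, $Z(u,t)$ has no pole at $t=1$, and
\[Z(u,1)=\langle e,\Tr(u)\rangle.\]
\end{enumerate}
\end{Theorem}

By Proposition \ref{p.cp}, the condition on $B$ holds if $X$ has affine diagonal and a proper good moduli space.

\begin{proof}
We use the notation of Section \ref{s.app}. The category $D^b_c(B\GL_n)$ is generated by $\Lambda$. So the cohomology of a bounded constructible complex on a quotient stack is finite over the ring generated by the Chern classes of the defining vector bundle. Choose classes $a_1,\dots,a_n\in H^*(X)$ of positive even degree which include these Chern classes. In case (2), choose them so that the $z_i=b_1^*a_i-b_2^*a_i$ generate an ideal of finite codimension in $H^*(B)$.

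Since $\Lambda$ has characteristic $0$, the graded algebra $A=\Lambda[a_1,\dots,a_n]$ is free as an $E_\infty$-algebra, and we get an $E_\infty$-map $A\to R\Gamma(X,\Lambda)$. Thus $A$ acts functorially on the objects of $D(X)$, and $A^e=A\otimes A=\Lambda[x,y]$ acts on those of $D(X\times X)$. After restriction to the diagonal, the second action factors through $A$. Consider the functors and natural maps
\[\Phi=R\Gamma(X,p_{1!}-)\xleftarrow{\Ex}\Psi=R\Gamma_c(X,p_{2*}-)\xto{\res}R\Gamma_c(X,\Delta_X^*-),\]
where $\res$ is induced by the counit $p_2^*p_{2*}\to\id$. They take values in dg $A^e$-modules. Put $J=b_!\Lambda$, so that $H^*\Phi(J)=H^*(B)$, and let $I$ be the kernel of $A^e\to H^*(B)$. This ideal kills $H^*\Phi(J)$ and $H^*\Psi(J)$.

The module $H^*(B)=H^*(X,b_{1*}\Lambda)$ is finite over $\Lambda[x]$, so $V(I)\cap V(x)\subset\{0\}$. In case (2) we also have $V(I)\cap V(x-y)\subset\{0\}$. The same inclusions hold with $I$ replaced by $I\cap(y)$. By graded prime avoidance, there is an admissible sequence $\ff$ in $I\cap(y)$, with $1\notin\Sigma$ in case (2).

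(1) Put $N=R\Gamma(X,DL)$ and $N'=R\Gamma_c(X,L)$. By \eqref{e.KF}, $\Psi(DL\boxtimes L)=N\otimes N'$. The map $\res$, followed by evaluation, gives
\[\lambda\colon N\otimes_AN'=A\otimes_{A^e}\Psi(DL\boxtimes L)\to R\Gamma_c(X,DL\otimes L)\to\Lambda.\]
By Verdier duality, $\lambda$ identifies the dg $A$-module $N'$ with the $\Lambda$-linear dual $N^\vee$. As $H^*N$ is finite over $A$, we may represent $N$ by a finite iterated extension of shifts of $A$. Then $\Psi(DL\boxtimes L)=\cF(N)$, and $\lambda$ is the supertrace. Contraction with $N$ gives an $A^e$-linear map $\Phi(DL\boxtimes L)=R\Gamma(X,DL\otimes N^\vee)\to\cE(N)$, whose composite with $\Ex$ is the inclusion of $\cF(N)$. So $u\colon J\to DL\boxtimes L$ induces a commutative square in the derived category of $A^e$:
\begin{equation}\label{e.sq}
\xymatrix{\Psi(J)\ar[r]\ar[d]_{\Ex}&\cF(N)\ar[d]\\ \Phi(J)\ar[r]&\cE(N).}
\end{equation}
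The image $T$ of $1\in H^0\Phi(J)$ is the endomorphism of $H^*N$ transpose to $u_c$. Hence $Z(u,t)=\tr_t(T)$. Since $T$ is killed by $I$, Lemma \ref{l.graded} (2) shows that $Z(u,t)$ is rational, and has no pole at $1$ in case (2).

(2) Let $F=A\otimes_{A^e}\Lambda_B$, the Koszul complex of $z_1,\dots,z_n$, with its canonical section $\theta$. We claim that $F$ is safe. Each $z_i$ acts nilpotently on $F$. By nonresonance, so do the Chern classes $c_j$ attached to a representable morphism $B\to B\GL_p$. Hence $F$ is a direct summand of $F\otimes F_0|_B$, where $F_0$ is the Koszul complex on $B\GL_p$ of sufficiently high powers of the $c_j$. As $\Ext^*(F_0,\Lambda)$ is finite-dimensional, $F_0$ satisfies condition (ii) of Lemma \ref{l.safe}. This proves the claim.

The action of $A$ gives a retraction $\pi\colon\delta^*F=A\otimes_{A^e}\Lambda_{X^b}\to\Lambda_{X^b}$ of $\delta^*\theta$. So $\Lambda_{X^b}$ is safe, and $e=\pi(\tau_0(\theta))$ by \eqref{e.tau}. Lemma \ref{l.key} says that
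\[\Ex\colon A\otimes_{A^e}\Psi(J)\to A\otimes_{A^e}\Phi(J)\]
is an isomorphism. Let $s$ be the preimage of the class of $1$. By Construction \ref{c.transfer}, $e$ is the image of $s$ under the map $A\otimes_{A^e}\Psi(J)\to R\Gamma_c(X,\Delta_X^*J)$ induced by $\res$. By naturality of $\res$ with respect to $u$, the number $\langle e,\Tr(u)\rangle$ is therefore the image of $s$ under
\[A\otimes_{A^e}\Psi(J)\to A\otimes_{A^e}\cF(N)\xto{\lambda}\Lambda.\]
By Lemma \ref{l.dg} (1), the bottom arrow of \eqref{e.sq} lifts to $\cE_\ff(N)$, and the square still commutes. By Lemma \ref{l.dg} (2), $\lambda$ extends to a functional $\rho$ on $A\otimes_{A^e}\cE_\ff(N)$. Following $s$ the other way around the square, we find $\langle e,\Tr(u)\rangle=\rho(\tilde T)$ for a cycle $\tilde T\in\cE_\ff(N)$ inducing $T$. The same lemma gives $\rho(\tilde T)=Z(u,1)$.
\end{proof}

\begin{Remark}\label{r.weights}
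Theorem \ref{t.series} can be used to compute weights. Suppose that $k$ has characteristic $0$. Let $\varphi$ be an endomorphism of a smooth quotient stack $X$, and take $b=(\id,\varphi)$, $L=K_X$, and $u\colon K_X\simeq\varphi^!K_X$. Then $Z(u,t)=\sum_i(-t)^i\tr(\varphi^*\mid H^i(X))$, and $\Tr(u)$ is the pullback to the diagonal of the cycle class of $b$. So a transversal fixed point with stabilizer $H$ has local term $1/|H|$.
\begin{enumerate}
\item Let $X=BT$ for a torus $T$, and let $\varphi$ be an endomorphism of $T$ with $d=\det(1-\varphi\mid X^*(T))\ne0$. The fixed stack is one point, with stabilizer of order $|d|$, and $Z(u,t)=\det(1-t^2\varphi)^{-1}$. So $e$ is the sign of $d$. For $d<0$ the unweighted formula fails even for safe complexes: for $q\colon\Spec k\to BT$, the isomorphism $\varphi_!q_!\Lambda\simeq q_!\Lambda$ has global trace $1$, and hence local term $-1$.
\item Let $X=[\mathbb A^1/\Gm]$ and let $\varphi$ be the $n$-th power map, with $n\ge2$. Both points of $X$ are transversal fixed points, with stabilizers $\mu_{n-1}$ and $1$ in the fixed stack. We have $Z(u,t)=(1-nt^2)^{-1}$. The closed point has weight $-1$ by (1) and Proposition \ref{p.weight}. It follows that the open point has weight $0$.
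\item Nonresonance cannot be replaced by a condition on the fixed stack. Let $X=E\times B\Gm^2$, where $E$ is an elliptic curve, and let $\varphi$ be a nontrivial translation of $E$ times the identity. There are no fixed points, but $Z(u,t)=(1-t)^2/(1-t^2)^2$ takes the value $1/4$ at $t=1$.
\end{enumerate}
\end{Remark}

\section{Appendix: graded traces}\label{s.app}
This appendix proves the algebraic facts used in Section \ref{s.series}. Let $\Lambda=\Ql$, let $A=\Lambda[a_1,\dots,a_n]$ with $a_i$ of even degree $d_i>0$, and write $A^e=\Lambda[x,y]$. For a finitely generated graded $A$-module $M$, let $\cE(M)$ be the graded module of $\Lambda$-linear endomorphisms of $M$, with $x_iT=a_i\circ T$ and $y_iT=T\circ a_i$. Let $\cF(M)$ be the submodule of endomorphisms of finite rank. We put $\tr_t(T)=\sum_j(-t)^j\tr(T\mid M^j)$ for $T$ of degree $0$, and $\tr_t=0$ in the other degrees. By cyclicity of the trace,
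\begin{equation}\label{e.cyc}
\tr_t(x_iT)=t^{d_i}\tr_t(y_iT).
\end{equation}

A sequence $\ff=(f_1,\dots,f_n)$ of homogeneous elements of the ideal $(y)$ is \emph{admissible} if $V(\ff,x)=\{0\}$. Write $\ff^j=(f_1^j,\dots,f_n^j)$. Then $(x,\ff^j)$ is a homogeneous system of parameters, so $A^e/(\ff^j)$ is finite free over $\Lambda[x]$. Let $\cE_\ff(M)\subset\cE(M)$ be the submodule of elements killed by some $\ff^j$. The sequence $y$ is admissible, and $\cE_y(M)=\cF(M)\subset\cE_\ff(M)$.

Let $\Sigma$ be the set of $t\in\Lambda$ for which the equations $\ff=0$, $x_i=t^{d_i}y_i$ have a nonzero solution. It is Zariski closed, by properness of $\mathrm{Proj}\,\Lambda[y]$, and does not contain $0$. So it is finite.

\begin{Lemma}\label{l.graded}
Let $\ff$ be admissible.
\begin{enumerate}
\item If $M$ is free, the local cohomology $R\Gamma_{(\ff)}(\cE(M)/\cE_\ff(M))$ vanishes.
\item For every $M$ and every $T\in\cE_\ff(M)$, the series $\tr_t(T)$ is a rational function whose finite poles lie in $\Sigma\cup\{0\}$.
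\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We may take $M=A$. Then $\cE(A)=\Hom_{\Lambda[x]}(A^e,\Lambda[x])$ in the graded sense. So for $i>0$,
\[\Ext^i_{A^e}(A^e/(\ff^j),\cE(A))=\Ext^i_{\Lambda[x]}(A^e/(\ff^j),\Lambda[x])=0.\]
Passing to the limit over $j$ gives $R\Gamma_{(\ff)}\cE(A)=\cE_\ff(A)$.

(2) First let $M$ be free. Applying (1) to $\ff$ and to $y$, and using $(\ff)\subset(y)$, we see that $V=\cE_\ff(M)/\cF(M)$ satisfies $R\Gamma_{(y)}V=0$. Let $R\subset\Lambda[\![t]\!]$ be the coordinate ring of $\mathbb A^1-\Sigma$. In $R[x,y]$, the ideal generated by $\ff$ and the $x_i-t^{d_i}y_i$ contains a power of $(y)$. So the Koszul complex of the $x_i-t^{d_i}y_i$ on $V\otimes R$ has $(y)$-power torsion cohomology. It is also killed by $R\Gamma_{(y)}$, and is therefore acyclic. In particular,
\[\cE_\ff(M)\otimes R=\cF(M)\otimes R+\sum_i(x_i-t^{d_i}y_i)\,\cE_\ff(M)\otimes R.\]
By \eqref{e.cyc}, it follows that $\tr_t(T)\in R[t^{-1}]$.

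In general, let $\pi\colon M'\to M$ be a surjection from a finite free graded module, and let $T$ be of degree $0$ and killed by $\ff^j$. A map $M'\to M$ killed by $\ff^j$ is the same as a $\Lambda[x]$-linear map $A^e/(\ff^j)\otimes_{\Lambda[y]}M'\to M$. The source of the latter is free over $\Lambda[x]$. Hence $T\pi=\pi T'$ for some $T'\in\cE_\ff(M')$ of degree $0$. Then $\tr_t(T)=\tr_t(T')-\tr_t(T'|\Ker\pi)$, and we conclude by induction on the projective dimension.
\end{proof}

\begin{Lemma}\label{l.dg}
Let $\ff$ be admissible, and let $N$ be a dg $A$-module which is a finite iterated extension of shifts of $A$.
\begin{enumerate}
\item If $V$ is a dg $A^e$-module whose cohomology is killed by $\ff$, then $R\Hom_{A^e}(V,\cE_\ff(N))\to R\Hom_{A^e}(V,\cE(N))$ is an isomorphism.
\item Suppose $1\notin\Sigma$. Then $\rho(T)=\tr_t(T)|_{t=1}$ defines a map $\rho\colon A\otimes^L_{A^e}\cE_\ff(N)\to\Lambda$ extending the supertrace on $\cF(N)$. For a cycle $T$, we have $\rho(T)=\tr_t(H^*T)|_{t=1}$.
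\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $P_j$ be the Koszul complex of $\ff^j$ over $A^e$, and put $Q=\cE(N)/\cE_\ff(N)$. The module $Q$ is a finite iterated extension of shifts of $\cE(A)/\cE_\ff(A)$, so $P_j\otimes Q$ is acyclic by Lemma \ref{l.graded} (1). Since each $V[f_i^{-1}]$ is acyclic, $V$ is the homotopy colimit of the $P_j^\vee\otimes V$. Hence $R\Hom(V,Q)=R\varprojlim R\Hom(V,P_j\otimes Q)=0$.

(2) By Lemma \ref{l.graded} (2), none of the series below has a pole at $1$. By \eqref{e.cyc}, $\rho$ kills $(x_i-y_i)\cE_\ff(N)$. Let $\partial$ be the differential of $N$. For $T$ of degree $-1$ we have $\tr_t(\partial T+T\partial)=(1-t)\tr_t(T\partial)$, so $\rho$ kills boundaries. Thus $\rho$ is a map of complexes on $\cE_\ff(N)/(x-y)$, and we compose it with the natural map from the derived tensor product. Finally, for a cycle $T$ of degree $0$,
\[\tr_t(T)=\tr_t(H^*T)+(1-t^{-1})\tr_t(T|\partial N),\]
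and $T|\partial N$ lies in $\cE_\ff(\partial N)$. Setting $t=1$ gives the last assertion.
\end{proof}

\end{document}
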